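\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ap}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Readable Galleries, Root Subgroups, and MV Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Torres's theorem that the Bott--Samelson cells
of readable galleries map onto dense subsets of MV cycles, that the
resulting map is a morphism of crystals, and that its fibres are the
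equivalence classes of the path model. We show that applying a raising
operator to a gallery amounts to sweeping out its cycle by a root
subgroup. This follows from the Gauss decomposition in $\mathrm{SL}_2$,
and the theorem then follows by induction on the weight. The argument is
the same in all types.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the dictionary, begun by Gaussent and Littelmann in
\cite{GL1}, between Littelmann's paths and the cycles of Mirkovi\'c and
Vilonen \cite{MV}. Our purpose is to simplify the proof of one of its
entries, the main theorem of \cite{To2}.

\subsection{}
A combinatorial gallery $\delta$ for a group $G$ determines a cell
$C_\delta$ in a Bott--Samelson variety, and this variety has a map $\pi$
to the affine Grassmannian of $G$. Put $Z(\delta)=\ov{\pi(C_\delta)}$.
When $\delta$ is an LS gallery, $Z(\delta)$ is an MV cycle
\cite{GL1,GL2}. Baumann and Gaussent \cite{BaGa} proved that on LS
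galleries the map $\delta\mapsto Z(\delta)$ carries the root operators to
the crystal operators of Braverman and Gaitsgory \cite{BrGa}.

\subsection{}
In type A these results were extended to all one-skeleton galleries by
Gaussent, Littelmann and Nguyen \cite{GLN} and by Torres \cite{To1}. For
$G^\vee=\mathrm{Sp}(2n,\CC)$, Torres \cite[Theorem 6.2]{To2} extended
them to \emph{readable} galleries. She reduces to the LS case by checking
that $Z(\delta)$ is unchanged by word reading and by each relation of the
symplectic plactic monoid. This takes a long case analysis with
Chevalley's commutator formula.

\subsection{}
The closest earlier work, and the simplest earlier approach known to us,
is that of Baumann, Gaussent and Littelmann \cite[Section 4]{BGL}. They
treat integral paths in all types, and also convolution varieties. As in
\cite{BaGa}, the hard step is the inclusion
$Z(\delta)\subset Z(e_\alpha\delta)$. It is obtained by moving a root
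subgroup element through a product of unipotent elements while keeping
track of the parameters. The crystal operator is then identified by
computing a parabolic retraction of $Z(\delta)$ and applying a
recognition criterion.

\subsection{Results}
We prove all five parts of Torres's theorem (Theorem \ref{main}). Let
$\alpha$ be a simple root with $f_\alpha\delta\neq0$, and let $m\le0$ be
the minimum of $\alpha$ along $\delta$. The proof rests on the equality
\begin{equation}\label{sweep}
Z(\delta)=\ov{U_{-\alpha}\bigl(t^{-m}\CC[[t]]\bigr)\,Z(f_\alpha\delta)}.
\end{equation}
To prove it, we let whole subgroups act on closed sets. At that level the
root subgroup in \eqref{sweep} \emph{commutes} with the stabilisers of
the vertices of $\delta$ (Lemma \ref{commute}), so there are no
parameters to follow. Because \eqref{sweep} is an equality, it also
identifies the crystal operator straight from the definition, and no
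retraction of $Z(\delta)$ has to be computed. We use no tableaux, no
plactic relations and no commutator formula. We do not assume the LS
case, which is reproved along the way.

What is new is the proof: in view of \cite{BGL}, we claim no novelty for
the passage to all types. The idea of reading off dimensions from strict
inclusions along the crystal is taken from \cite{BGL}, and truncated
images are used in \cite{GLN,To2}. For sets already known to be MV
cycles, the counterparts of \eqref{sweep} and of Lemma \ref{stable} are
due to Baumann and Gaussent \cite[Section 4]{BaGa}. None of these results
is assumed here. Besides standard facts on the affine Grassmannian and
the building, we quote the dimension formula of \cite{MV}, the crystal
of \cite{BrGa}, and the combinatorics of the path model \cite{Li}.

\subsection{}
Sections \ref{prelim} and \ref{crystal} fix notation and state the
results we quote. In Section \ref{mainsection} we deduce the theorem from
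\eqref{sweep}, which is proved in Section \ref{sweeping}. Section
\ref{nonex} explains a convention in the statement. The appendix matches
our description of the crystal of MV cycles with the original one.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $G$ be a complex simple group of adjoint type. The case of \cite{To2}
is $G=\mathrm{SO}(2n+1,\CC)$. Fix a maximal torus $T$ and a Borel
subgroup $TU$ with unipotent radical $U$. We write $X^\vee$ for the
coweight lattice, $\Phi^+$ for the set of positive roots, $\rho$ for
their half sum, $w_0$ for the longest element of the Weyl group, and
$a\mapsto U_\beta(a)$ for the root subgroup of a root $\beta$.

The letter $\alpha$ always denotes a simple root. We normalise so that
$U_\alpha(a)$, $U_{-\alpha}(b)$ and $d^{\alpha^\vee}$ are the images of
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ and
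$\left(\begin{smallmatrix}d&0\\0&1/d\end{smallmatrix}\right)$
under a homomorphism $\mathrm{SL}_2\to G$. Let $L_\alpha$ be the Levi
subgroup generated by $T$ and $U_{\pm\alpha}$. It normalises the group
$N_\alpha$ generated by the $U_\beta$ with
$\beta\in\Phi^+\setminus\{\alpha\}$.

\subsection{Affine Grassmannians}
Let $\cO=\CC[[t]]$, $\cK=\CC(\!(t)\!)$ and $\cG=G(\cK)/G(\cO)$. For
$\lambda,\mu\in X^\vee$ with $\lambda$ dominant, put
\[
\cG_\lambda=G(\cO)[t^\lambda],\qquad X_\lambda=\ov{\cG_\lambda},\qquad
S_\mu=U(\cK)[t^\mu].
\]
The group $G(\cO)$ acts on the projective variety $X_\lambda$ through
$G(\cO/t^p\cO)$ for some $p$. We have
$\ov{S_\mu}=\bigsqcup_{\nu\le\mu}S_\nu$ \cite[Proposition 3.1]{MV}. Since
$G(\cK)$ acts by homeomorphisms, $\ov{Q\ov{Z}}=\ov{QZ}$ for all subsets
$Q\subset G(\cK)$ and $Z\subset\cG$. We use this without comment.

\subsection{MV cycles and crystals}\label{mv}
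By \cite[Theorem 3.2]{MV}, the set $S_\mu\cap X_\lambda$ is empty or of
pure dimension $\pr{\rho}{\lambda+\mu}$, and $S_\mu\cap\cG_\lambda$ is
dense in it. The irreducible components of its closure are the
\textbf{MV cycles} of weight $\mu$ in $X_\lambda$. They form a set
$\cZ(\lambda)_\mu$, and each of them determines $\lambda$ and $\mu$.

Braverman and Gaitsgory \cite[Section 3]{BrGa} define operators
$\tilde e_\alpha,\tilde f_\alpha$ on
$\cZ(\lambda)=\bigsqcup_\mu\cZ(\lambda)_\mu$. They show that the result
is isomorphic to the crystal $B(\lambda)$ of the simple $G^\vee$-module
of highest weight $\lambda$. Their definition can be worded as follows
(see the appendix): for $Z\in\cZ(\lambda)_\mu$ and
$Z'\in\cZ(\lambda)_{\mu-\alpha^\vee}$,
\begin{equation}\label{bg}
\tilde f_\alpha Z=Z'\iff\ov{L_\alpha(\cO)Z}=\ov{L_\alpha(\cO)Z'}.
\end{equation}
Morphisms of crystals are required to preserve weights and to commute
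with all the operators, including when the value is $0$.

\subsection{Galleries and cells}
The group $G(\cK)$ acts on its affine building, which contains $\cG$ as a
set of vertices; see \cite{BT} and \cite[Section 3]{GL1}. The standard
apartment is $\Ap=X^\vee\otimes\mathbb{R}$, with walls
$H_{\beta,n}=\{x:\pr{\beta}{x}=n\}$ for $n\in\ZZ$, and $\mu\in X^\vee$ is
identified with $[t^\mu]$. The group $T(\cO)$ fixes $\Ap$ pointwise,
$t^\mu$ translates it by $\mu$, and $U_\beta(t^n\cO)$ fixes $x\in\Ap$
exactly when $\pr{\beta}{x}\le n$. The stabiliser of $x$ in $U(\cK)$ is
\begin{equation}\label{stab}
U_x=\prod_{\beta\in\Phi^+}
U_\beta\bigl(t^{\lceil\pr{\beta}{x}\rceil}\cO\bigr),
\end{equation}
with the factors in any order. Each $U(\cK)$-orbit in the building meets
$\Ap$ in one point, and the \textbf{retraction at infinity} sends the
orbit to that point.

A \textbf{gallery} is an edge path
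$\delta=(V_0=0,E_0,V_1,\dots,E_k,V_{k+1})$ in the building whose last
vertex lies in $\cG$. It is \textbf{combinatorial} if it lies in $\Ap$.
In that case we write $\mu_\delta$ for the coweight $V_{k+1}$, and we
often list only the vertices. The galleries of a given type $\gamma^f$
are the points of the \textbf{Bott--Samelson variety}
$\Sigma_{\gamma^f}$, and $\pi:\Sigma_{\gamma^f}\to\cG$ takes a gallery to
its last vertex. The \textbf{cell} $C_\delta$ of a combinatorial gallery
$\delta$ consists of the galleries that retract onto $\delta$. We put
$Z(\delta)=\ov{\pi(C_\delta)}$. The next lemma is well known
\cite{GL2,GLN,To2}.

\begin{lem}\label{cell}
We have $\pi(C_\delta)=U_{V_0}U_{V_1}\cdots U_{V_k}[t^{\mu_\delta}]$.
\end{lem}

\begin{proof}
The galleries retracting onto $\delta$ are those with edges
$g_0E_0,\dots,g_kE_k$, where $g_l\in U(\cK)$ and $g_{l-1}V_l=g_lV_l$
(with $g_{-1}=1$). They all have the type of $\delta$, since $U(\cK)$
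preserves types. The conditions say that $u_l=g_{l-1}^{-1}g_l$ lies in
$U_{V_l}$, and the last vertex is $u_0\cdots u_k[t^{\mu_\delta}]$.
\end{proof}

\section{Root operators, the path model, and readable galleries}
\label{crystal}

\subsection{Root operators}\label{operators}
Let $\delta=(V_0,\dots,V_{k+1})$ be a combinatorial gallery. Given
$\alpha$, we call $h_l=\pr{\alpha}{V_l}$ the height of $V_l$. We call
$\delta$ \textbf{integral} if, for every $\alpha$, the local minima of
the height are integers. That is, $h_a\in\ZZ$ whenever
$h_{a-1}>h_a=\dots=h_b<h_{b+1}$.

Let $\delta$ be integral. Since $h_0=0$ and $h_{k+1}\in\ZZ$, the minimum
$m=\min_lh_l$ is an integer and $m\le0$. If $h_{k+1}=m$, then
$f_\alpha\delta=0$. Otherwise let $j$ be the last index with $h_j=m$, and
let $r$ be the first index after $j$ with $h_r\ge m+1$. An edge cannot
cross a wall, so $h_r=m+1$. Moreover
\begin{equation}\label{heights}
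m<h_l<m+1\quad(j<l<r),\qquad\qquad h_l\ge m+1\quad(l\ge r),
\end{equation}
since a failure of the last inequality would give a local minimum
strictly between $m$ and $m+1$. The gallery $f_\alpha\delta$ has vertices
\[
V'_l=\begin{cases}
V_l& l\le j,\\
\text{the reflection of $V_l$ in }H_{\alpha,m}& j\le l\le r,\\
V_l-\alpha^\vee& l\ge r.
\end{cases}
\]
Symmetrically, $e_\alpha\delta=0$ if $m=0$. Otherwise $e_\alpha$ takes
the stretch that ends at the first vertex of height $m$ and begins at the
last earlier vertex of height $m+1$. It reflects this stretch in
$H_{\alpha,m+1}$ and translates what follows by $\alpha^\vee$.

These are the operators used in \cite{GL1,To2}, and they preserve the
type. By integrality the height is monotone on the reflected stretch, and
they agree with the operators on paths of \cite[Section 1]{Li}.

\subsection{The path model}
By an \textbf{integral crystal} we mean a set $\cB$ of integral galleries
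of one type such that $\cB\cup\{0\}$ is stable under the root operators.
The weight of $\delta$ is $\mu_\delta$. A gallery in $\cB$ is killed by
every $e_\alpha$ exactly when it is \textbf{dominant}, that is, contained
in the closed dominant chamber. As $\cB$ is finite, each connected
component contains such a gallery. Littelmann's isomorphism theorem
\cite[Theorem 7.1]{Li}, with the identification of the crystal of LS
paths in \cite{Ka}, therefore gives the following.

\begin{thm}\label{littelmann}
The connected component of a gallery $\delta$ in an integral crystal
contains exactly one dominant gallery $\delta^+$, and it is isomorphic to
$B(\mu_{\delta^+})$.
\end{thm}

Two such galleries $\delta$ and $\eta$, possibly of different types, are
\textbf{equivalent} if $\mu_{\delta^+}=\mu_{\eta^+}$ and one and the same
product of operators $e_\alpha$ takes $\delta$ to $\delta^+$ and $\eta$
to $\eta^+$. We then write $\delta\sim\eta$.

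\subsection{Readable galleries}
For a fundamental coweight $\omega$, let $\gamma_\omega$ be the gallery
running along the segment $[0,\omega]$. The \textbf{LS galleries of
fundamental type} $\omega$ are the Lakshmibai--Seshadri paths of shape
$\omega$, viewed as galleries \cite[Section 8.3]{GL2}. These paths have
integer local minima and are stable under the root operators
\cite[Section 4]{Li}, so they form an integral crystal. A \textbf{zero
lump} is a dominant gallery of the form $(0,V_1,0)$.

\begin{defn}[\cite{To2}]
A gallery is \textbf{readable} if it is a concatenation of LS galleries
of fundamental type and zero lumps. We write
$\Gamma(\gamma^f)^{\mathrm R}$ for the set of readable galleries of type
$\gamma^f$.
\end{defn}

\begin{lem}\label{readable}
The set $\Gamma(\gamma^f)^{\mathrm R}$ is an integral crystal.
\end{lem}

\begin{proof}
A zero lump has heights $0,h,0$ with $h\ge0$, so it is integral and is
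killed by all root operators. The parts of a readable gallery are joined
at coweights, which have integer height. A non-integer local minimum
would thus lie inside one part, which is impossible. The stretch
reflected by a root operator has no interior vertex of integer height, so
it too lies in one part. The operator acts on that part as it would on
the part alone, and it translates the later parts. The result is
readable.
\end{proof}

For each dominant $\lambda$, fix a concatenation $\gamma_\lambda$ of
galleries $\gamma_\omega$ that ends at $\lambda$. It is readable and
dominant. Its connected component is the set of \textbf{LS galleries} of
the type of $\gamma_\lambda$, which \cite{To2} encodes by LS keys.

\section{From readable galleries to MV cycles}\label{mainsection}

The following proposition is proved in Section \ref{sweeping}.

\begin{prop}\label{key}
Let $\delta$ be an integral gallery with $f_\alpha\delta\ne0$, and let
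$m=\min_l\pr{\alpha}{V_l}$. Then
\[
Z(\delta)=\ov{U_{-\alpha}(t^{-m}\cO)\,Z(f_\alpha\delta)}.
\]
\end{prop}

\begin{ex}
Let $G=\mathrm{PGL}_2$ and label vertices by their heights. For
$\delta=(0,-1,0)$ we have $m=-1$ and $f_\alpha\delta=(0,-1,-2)$. Here
$Z(f_\alpha\delta)$ is the point $[t^{-\alpha^\vee}]$, and $Z(\delta)$ is
the projective line $\ov{U_\alpha(t^{-1}\CC)[t^0]}$. The proposition
reduces to the identity
$U_{-\alpha}(bt)[t^{-\alpha^\vee}]=U_\alpha(b^{-1}t^{-1})[t^0]$ for
$b\in\CC^\times$.
\end{ex}

By Lemma \ref{readable}, the next theorem applies to
$\cB=\Gamma(\gamma^f)^{\mathrm R}$. For $G^\vee=\mathrm{Sp}(2n,\CC)$ this
case is \cite[Theorem 6.2]{To2}; see Section \ref{nonex} for the reading
of part d.

\begin{thm}\label{main}
Let $\cB$ be an integral crystal. Let $n^\lambda$ be the number of
dominant galleries in $\cB$ with endpoint $\lambda$, and let
$\Lambda=\{\mu_{\delta^+}:\delta\in\cB\}$.
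\begin{enumerate}
\item[a.] For every $\delta\in\cB$, the set
$Z(\delta)=\ov{\pi(C_\delta)}$ belongs to
$\cZ(\mu_{\delta^+})_{\mu_\delta}$.
\item[b.] The map
$\varphi:\cB\to\bigoplus_{\lambda\in\Lambda}\cZ(\lambda)$,
$\delta\mapsto Z(\delta)$, is a surjective morphism of crystals.
\item[c.] It maps the connected component of $\delta$ isomorphically onto
$\cZ(\mu_{\delta^+})$.
\item[d.] Exactly $n^\lambda$ connected components have image
$\cZ(\lambda)$.
\item[e.] For $Z\in\cZ(\lambda)_\mu$ there is a unique LS gallery
$\gamma_Z$ of the type of $\gamma_\lambda$ with $Z(\gamma_Z)=Z$, and
$\varphi^{-1}(Z)=\{\delta\in\cB:\delta\sim\gamma_Z\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cC\cong B(\lambda)$ be a connected component of $\cB$. Let
$\delta\in\cC$ and $\mu=\mu_\delta$. We prove a.\ by increasing induction
on $\pr{\rho}{\mu}$.

Suppose first that every $f_\alpha$ kills $\delta$, so that
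$\mu=w_0\lambda$. Then $\pr{\beta}{V_l}\ge\pr{\beta}{\mu}$ for all $l$
and all simple roots $\beta$, hence for all $\beta\in\Phi^+$. By
\eqref{stab}, each $U_{V_l}$ fixes $[t^\mu]$. So $Z(\delta)$ is the point
$[t^{w_0\lambda}]$, which is an MV cycle in $X_\lambda$ because
$\pr{\rho}{\lambda+w_0\lambda}=0$.

Suppose now that $f_\alpha\delta\neq0$. By induction
$Z'=Z(f_\alpha\delta)$ lies in $\cZ(\lambda)_{\mu-\alpha^\vee}$.
Proposition \ref{key} gives $Z(\delta)=\ov{YZ'}$, where
$Y=U_{-\alpha}(t^{-m}\cO)$. Since $m\le0$, the group $Y$ lies in
$L_\alpha(\cO)$, and it acts on $X_\lambda$ through a vector group. Hence
$Z(\delta)$ is an irreducible closed subset of $X_\lambda$ containing
$Z'$. It also contains $[t^\mu]$, whereas
$Z'\subset\ov{S_{\mu-\alpha^\vee}}$ does not. Therefore
\[
\dim Z(\delta)\ge\dim Z'+1=\pr{\rho}{\lambda+\mu}.
\]
By Lemma \ref{cell} we have $\pi(C_\delta)\subset S_\mu$, so $Z(\delta)$
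lies in $\ov{S_\mu\cap X_\lambda}$. This set has dimension
$\pr{\rho}{\lambda+\mu}$, so $Z(\delta)$ is one of its irreducible
components. This proves a.

For every $\alpha$ with $f_\alpha\delta\ne0$, the inclusion
$Y\subset L_\alpha(\cO)$ also gives
$\ov{L_\alpha(\cO)Z(\delta)}=\ov{L_\alpha(\cO)Z(f_\alpha\delta)}$. By
\eqref{bg}, this means that
$Z(f_\alpha\delta)=\tilde f_\alpha Z(\delta)$. Thus the composite
\[
B(\lambda)\cong\cC\overset{\varphi}{\longrightarrow}\cZ(\lambda)\cong
B(\lambda)
\]
commutes with each $f_\alpha$ wherever the latter is non-zero. It
preserves weights, so it fixes the highest weight vertex. That vertex
generates $B(\lambda)$ under the $f_\alpha$, so the composite is the
identity. This proves c., and hence b. Part d.\ follows because each
component contains exactly one dominant gallery.

Finally, c.\ applied to the component of $\gamma_\lambda$ gives the
existence and uniqueness of $\gamma_Z$. Also by c., a product of raising
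operators takes $\delta$ to $\delta^+$ exactly when it takes $Z(\delta)$
to the highest weight vertex of $\cZ(\mu_{\delta^+})$. Such a product
always exists, and it is injective where it is non-zero. Hence
$\delta\sim\gamma_Z$ if and only if $Z(\delta)=Z(\gamma_Z)$, which is e.
\end{proof}

\section{Sweeping by a root subgroup}\label{sweeping}

In this section we prove Proposition \ref{key}. Fix $\alpha$, and for
$n\in\ZZ$ put
\[
Y^+_n=U_\alpha(t^n\cO),\qquad Y^-_n=U_{-\alpha}(t^{-n}\cO),\qquad
s_n=U_\alpha(t^n)\,U_{-\alpha}(-t^{-n})\,U_\alpha(t^n).
\]
The group $Y_n^+$ fixes the points of $\Ap$ of height at most $n$, and
$Y_n^-$ fixes those of height at least $n$. The element $s_n$ is the
image of
$\left(\begin{smallmatrix}0&t^n\\-t^{-n}&0\end{smallmatrix}\right)$. It
acts on $\Ap$ as the reflection in $H_{\alpha,n}$, and
\begin{equation}\label{refl}
s_n=t^{-\alpha^\vee}s_{n+1},\qquad s_nY^-_ns_n^{-1}=Y^+_n.
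\end{equation}
Let $N_x$ be the stabiliser of $x\in\Ap$ in $N_\alpha(\cK)$. From
\eqref{stab}, and because $L_\alpha$ normalises $N_\alpha$, we get
\begin{equation}\label{levi}
U_x=N_x\,Y^+_{\lceil\pr{\alpha}{x}\rceil},\qquad
gN_xg^{-1}=N_{gx}\quad\text{if $g\in L_\alpha(\cK)$ and $gx\in\Ap$.}
\end{equation}

\subsection{A commutation rule}

\begin{lem}\label{commute}
Let $x\in\Ap$ satisfy $\pr{\alpha}{x}\ge n$, and let $Q$ be the group
generated by $U_x$ and $Y_n^-$. For every $T(\cO)$-stable subset
$Z\subset\cG$,
\[
\ov{Y^-_nU_xZ}=\ov{U_xY^-_nZ}=\ov{QZ}.
\]
\end{lem}

\begin{proof}
Let $p=\lceil\pr{\alpha}{x}\rceil\ge n$. The group $Y_n^-$ fixes $x$, so
it normalises $N_x$ by \eqref{levi}. For the first equality it is
therefore enough to show that $\ov{Y_n^-Y_p^+Z}=\ov{Y_p^+Y_n^-Z}$. Let
$a\in t^p\cO$, $b\in t^{-n}\cO$ and $z\in Z$, and put $d=1+ab\in\cO$. If
$d$ is a unit, multiplying $2\times2$ matrices gives
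\[
U_{-\alpha}(b)\,U_\alpha(a)\,z
=U_\alpha(a/d)\,U_{-\alpha}(bd)\,d^{-\alpha^\vee}z\ \in\ Y_p^+Y_n^-Z.
\]
If $d$ is not a unit, then $1+cab$ is a unit for every complex number
$c\ne1$. The morphism $c\mapsto U_{-\alpha}(b)U_\alpha(ca)z$ then sends
$\CC\setminus\{1\}$ into $Y_p^+Y_n^-Z$, so it sends $1$ into the closure.
This proves one inclusion. The other follows in the same way from
$U_\alpha(a)U_{-\alpha}(b)=U_{-\alpha}(b/d)U_\alpha(ad)d^{\alpha^\vee}$.

The closed set $\ov{Y^-_nU_xZ}=\ov{U_xY^-_nZ}$ contains $Z$ and is stable
under both $Y_n^-$ and $U_x$. Hence it equals $\ov{QZ}$.
\end{proof}

\subsection{Truncated images}
For a combinatorial gallery $\delta=(V_0,\dots,V_{k+1})$ define
\[
Z_{k+1}=\{[t^{\mu_\delta}]\},\qquad Z_l=\ov{U_{V_l}Z_{l+1}}
\quad(0\le l\le k).
\]
Then $Z_0=Z(\delta)$ by Lemma \ref{cell}. Each $Z_l$ is stable under
$U_{V_l}$. It is also stable under $T(\cO)$, which fixes
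$[t^{\mu_\delta}]$ and normalises every $U_x$.

\begin{lem}\label{stable}
If $h_i\ge n$ for all $i\ge l$, then $Z_l$ is stable under $Y_n^-$.
\end{lem}

\begin{proof}
We use decreasing induction on $l$. The group $Y_n^-$ fixes $V_{k+1}$,
which settles the case $l=k+1$. For $l\le k$, Lemma \ref{commute} gives
$\ov{Y_n^-Z_l}=\ov{U_{V_l}Y_n^-Z_{l+1}}=\ov{U_{V_l}Z_{l+1}}=Z_l$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $j$ and $r$ be as in \ref{operators}, and let $V'_l$ and $Z'_l$ be
the vertices and truncated images of $f_\alpha\delta$. By Lemma
\ref{stable}, every $Z_l$ is stable under $Y_m^-$. We show by decreasing
induction on $l$ that
\[
Z'_l=s_mZ_l\quad(j<l\le r),\qquad\qquad
\ov{Y_m^-Z'_l}=Z_l\quad(0\le l\le j).
\]
The case $l=0$ is the proposition.

\smallskip\noindent\textbf{The index $l=r$.}
By \eqref{heights} and Lemma \ref{stable}, $Z_r$ is stable under
$Y^-_{m+1}$. It is also stable under $Y^+_{m+1}\subset U_{V_r}$, and
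hence under $s_{m+1}$. From the index $r$ on, $f_\alpha\delta$ is the
translate of $\delta$ by $-\alpha^\vee$. So \eqref{refl} gives
\[
Z'_r=t^{-\alpha^\vee}Z_r=t^{-\alpha^\vee}s_{m+1}Z_r=s_mZ_r.
\]

\smallskip\noindent\textbf{The indices $j<l<r$.}
Here $V_l$ has height in $(m,m+1)$, and $V'_l=s_mV_l$ has height in
$(m-1,m)$. By \eqref{refl} and \eqref{levi},
\[
U_{V_l}=N_{V_l}Y^+_{m+1},\qquad U_{V'_l}=s_mN_{V_l}Y^-_ms_m^{-1}.
\]
The set $Z_{l+1}$ is stable under $Y_m^-$ and under
$Y_{m+1}^+\subset U_{V_{l+1}}$. Therefore
\[
Z'_l=\ov{U_{V'_l}s_mZ_{l+1}}=s_m\ov{N_{V_l}Z_{l+1}}
=s_m\ov{U_{V_l}Z_{l+1}}=s_mZ_l.
\]

\smallskip\noindent\textbf{The index $l=j$.}
The vertex $V'_j=V_j$ has height $m$, so the group $Q$ generated by
$U_{V_j}$ and $Y_m^-$ contains $s_m$. Applying Lemma \ref{commute} twice,
we get
\[
\ov{Y_m^-Z'_j}=\ov{QZ'_{j+1}}=\ov{Qs_mZ_{j+1}}=\ov{QZ_{j+1}}
=\ov{Y_m^-Z_j}=Z_j.
\]

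\smallskip\noindent\textbf{The indices $l<j$.}
The vertex $V'_l=V_l$ has height at least $m$, so Lemma \ref{commute}
gives
\[
\ov{Y_m^-Z'_l}=\ov{U_{V_l}Y_m^-Z'_{l+1}}=\ov{U_{V_l}Z_{l+1}}=Z_l.
\]
This proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\section{A dominant gallery that is not readable}\label{nonex}

In \cite{To2} the number in part d.\ is written as a count of galleries
in $\Gamma^{\mathrm{dom}}\cap\Gamma(\gamma^f)$. These must be understood
as the dominant \emph{readable} galleries, as in Theorem \ref{main}. The
following example shows that the statement would otherwise be false.

Take $G=\mathrm{SO}(7,\CC)$, with
$\omega_i=\varepsilon_1+\dots+\varepsilon_i$, and consider the type of
$\gamma_{\omega_3}=(0,\frac12\omega_3,\omega_3)$. A readable gallery of
this type has a single part, because its middle vertex is not a coweight.
It is not a zero lump, because $\omega_3$ is not in the coroot lattice.
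So the readable galleries of this type form one copy of $B(\omega_3)$,
and no component maps onto $\cZ(\omega_1)$. However, reflecting the
second edge of $\gamma_{\omega_3}$ in $H_{\varepsilon_2+\varepsilon_3,1}$
gives the dominant gallery $(0,\frac12\omega_3,\omega_1)$, which has the
same type and ends at $\omega_1$.

\section{Appendix}

We check that \eqref{bg} restates the definition in \cite{BrGa}. For a
coweight $\nu$ with $\pr{\alpha}{\nu}\ge0$, put
$S^\alpha_\nu=N_\alpha(\cK)L_\alpha(\cO)[t^\nu]$. These sets are locally
closed and partition $\cG$. Forgetting the factor in $N_\alpha(\cK)$
gives an $L_\alpha(\cO)$-equivariant map
$q:S_\nu^\alpha\to L_\alpha(\cO)[t^\nu]$.

By \cite[Proposition 3.1]{BrGa}, the formula
\[
Z=\ov{A\cap q^{-1}\bigl(S_\mu\cap L_\alpha(\cO)[t^\nu]\bigr)}
\]
puts the cycles $Z\in\cZ(\lambda)$ in bijection with the triples
$(\nu,A,\mu)$. Here $A$ is an irreducible component of
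$S^\alpha_\nu\cap\cG_\lambda$ of dimension $\pr{\rho}{\lambda+\nu}$, and
$\mu\in\{\nu,\nu-\alpha^\vee,\dots,\nu-\pr{\alpha}{\nu}\alpha^\vee\}$ is
the weight of $Z$. The operator $\tilde f_\alpha$ is defined by keeping
$(\nu,A)$ and replacing $\mu$ by $\mu-\alpha^\vee$
\cite[Section 3.3]{BrGa}.

The group $L_\alpha(\cO)$ is connected, so it preserves $A$. It is
transitive on the target of $q$, so $\ov{L_\alpha(\cO)Z}=\ov A$. Finally,
$\ov A$ determines $(\nu,A)$, because $A$ is open and dense in $\ov A$.
This gives \eqref{bg}.

\end{document}
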